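\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline\partial}
\newcommand{\db}{\overline\partial}

\title[Maximal volume growth]{A short proof of maximal volume growth for K\"ahler manifolds with polynomial growth holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
G. Liu proved that a complete K\"ahler manifold with nonnegative bisectional curvature and irreducible universal cover has maximal volume growth if it carries a nonconstant holomorphic function of polynomial growth. We give a short direct proof. Gromov-Hausdorff limits and the Cheeger-Colding theory are replaced by a mean value inequality with a Gaussian weight.
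\end{abstract}
\maketitle

\section{\bf{Introduction}}
As part of his uniformization program, Yau \cite{Y} asked how many holomorphic functions of polynomial growth can exist on a complete K\"ahler manifold with nonnegative bisectional curvature. Ni \cite{N} and Chen, Fu, Yin, Zhu \cite{CFYZ} showed that there are never more than on $\mathbb{C}^n$. This note concerns what the existence of such functions says about the volume.

\begin{definition}
Let $M^n$ be a connected complete noncompact K\"ahler manifold of complex dimension $n$. Fix $p\in M$, and write $r(x)=dist(p,x)$ and $V(x,s)=Vol(B(x,s))$. For $d\geq 0$, $\OO_d(M)$ is the space of holomorphic functions $f$ with $|f|\leq C_f(1+r)^d$. A holomorphic function has polynomial growth if it lies in some $\OO_d(M)$. We say $M$ has maximal volume growth if $V(p,R)\geq cR^{2n}$ for some $c>0$ and all $R>0$.
\end{definition}

Suppose the bisectional curvature is nonnegative, and positive at some point. Ni \cite{N} proved that one nonconstant holomorphic function of polynomial growth forces $V(p,R)\geq cR^{n+1}$ for large $R$, and he conjectured that it forces maximal volume growth. Liu \cite{L2} settled this in the following stronger form.

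\begin{theorem}[Liu]\label{main}
Let $M^n$ be a complete noncompact K\"ahler manifold with nonnegative bisectional curvature, whose universal cover is not a product of two K\"ahler manifolds of positive dimension. If some holomorphic function of polynomial growth on $M$ is nonconstant, then the volume growth of $M$ is maximal.
\end{theorem}

The proof in \cite{L2} passes to a collapsed limit at infinity, and then to a Euclidean tangent cone of that limit, using the Cheeger-Colding theory \cite{CC}. It builds a partial complex structure on the cone and counts the limits of holomorphic functions there. The refinement by Chu, Deng, Hao, Li \cite{CDHL} follows the same route. We stay on $M$, and deduce theorem \ref{main} from the following inequality. Throughout, $C(n)$ is a positive constant that depends only on $n$ and may vary between occurrences.

\begin{theorem}\label{count}
Let $M^n$ be a complete noncompact K\"ahler manifold whose Ricci curvature and holomorphic sectional curvature are nonnegative. For all $R>0$ and $d\geq 1$,
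\begin{equation}\label{e-count}
\dim\OO_d(M)\leq C(n)\,\frac{V(p,2R)}{\inf_{r(y)\leq R}V(y,R/\sqrt d)}.
\end{equation}
\end{theorem}

Now fix $R$ and let $d\to\infty$. The balls in the denominator become Euclidean, no matter how collapsed $B(p,R)$ is. This gives a quantitative form of corollary 1 in \cite{L2}.

\begin{cor}\label{cor}
Under the assumptions of theorem \ref{count}, for every $R>0$,
$$\limsup_{d\to\infty}\frac{\dim\OO_d(M)}{d^n}\leq C(n)\frac{V(p,R)}{R^{2n}}.$$
\end{cor}

Under the assumptions of theorem \ref{main}, the left side is positive by the known construction of holomorphic functions in \cite{NT}, \cite{N} (lemma 2 in \cite{L2}), which we prove again below. Theorem \ref{main} follows.

To prove (\ref{e-count}), we consider $|f|^2e^{-dr^2/R^2}$ for $f\in\OO_d(M)$. By Liu's three circle theorem \cite{L1}, this function has its maximum in $\overline{B(p,R)}$. Since $\log|f|$ is subharmonic, it satisfies a mean value inequality at the scale $R/\sqrt d$. Summing over an orthonormal basis finishes the count.

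\begin{remark}
The summation is Li's trace argument \cite{Li}, and corollary \ref{cor} is a holomorphic analogue of the Weyl type bound of Colding and Minicozzi \cite{CM}. The use of the scale $1/\sqrt d$ comes from Bergman kernel bounds for high powers of a line bundle, as in Berndtsson \cite{Bn} and Berman \cite{Be}. The closest recent work is that of Wang \cite{W}, who proves $\dim\OO_d(M)\leq C(n)(1+d)^n$ for nonnegative Ricci curvature by a heat trace estimate on a line bundle. There the small balls are estimated by relative volume comparison, so the volume of the large ball cancels. Our point is that it survives if $R$ is held fixed. When the volume growth is not maximal, this gives $\dim\OO_d(M)=o(d^n)$, which is all that theorem \ref{main} needs; the limit argument of \cite{L2} gives $O(d^{n-1})$.
\end{remark}

Sections 2 and 3 contain the whole proof of theorem \ref{main}. Section 4 is a supplement. It shows that a few more lines remove the three circle theorem as well, and yield a statement about Ricci curvature alone.

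\begin{theorem}\label{ricci}
Let $M^n$ be a complete noncompact K\"ahler manifold with nonnegative Ricci curvature. Suppose $u\leq C\log(2+r)$ is a smooth plurisubharmonic function on $M$ which is strictly plurisubharmonic at one point. Then the volume growth of $M$ is maximal.
\end{theorem}

\section{\bf{Preliminary results}}
We write $\Delta$ for the Riemannian Laplacian and $\omega$ for the K\"ahler form. Nonnegative bisectional curvature implies that the Ricci curvature and the holomorphic sectional curvature are nonnegative. If $Ric\geq 0$, then $\Delta r^2\leq 4n$ in the sense of distributions, and $V(x,s)/s^{2n}$ is nonincreasing in $s$. On any Riemannian manifold of real dimension $2n$,
\begin{equation}\label{e-small}
V(x,s)/s^{2n}\to \pi^n/n!\quad\text{as } s\to 0,\ \text{uniformly for $x$ in a compact set.}
\end{equation}

Besides these facts and the de Rham decomposition, we quote three theorems. The proof in \cite{L2} also uses all three.

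\begin{theorem}[Li-Schoen \cite{LS}]\label{LS}
Let $X^m$ be a complete noncompact Riemannian manifold with $Ric\geq 0$. If $v\geq 0$ is locally Lipschitz and subharmonic, then for all $x\in X$ and $s>0$,
$$v(x)^2\leq \frac{C(m)}{V(x,s)}\int_{B(x,s)}v^2.$$
\end{theorem}

The next is H\"ormander's $L^2$ estimate, in the form of theorem 4.1 of \cite{D} applied to the anticanonical bundle.

\begin{theorem}[H\"ormander, Demailly]\label{L2}
Let $M^n$ be a complete K\"ahler manifold with $Ric\geq 0$, and let $\varphi$ be smooth and plurisubharmonic. Let $\theta$ be a smooth $\db$-closed $(0,1)$ form with compact support, and suppose $\ddb\varphi\geq\omega$ on that support. Then there is a smooth function $\eta$ with $\db\eta=\theta$ and $\int_M|\eta|^2e^{-\varphi}\leq C(n)\int_M|\theta|^2e^{-\varphi}$.
\end{theorem}

The third is contained in theorem 3.1 and corollary 1.4 of \cite{NT}.

\begin{theorem}[Ni-Tam]\label{NT}
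Let $M$ be a complete noncompact K\"ahler manifold with nonnegative bisectional curvature. Let $u_0$ be continuous and plurisubharmonic with $0\leq u_0\leq C\log(2+r)$, and let $u_t$ be its evolution by the heat kernel, so that $u_t\to u_0$ locally uniformly as $t\to 0$. For all small $t>0$, $u_t$ is smooth and plurisubharmonic, $u_t\leq C'\log(2+r)$, and the null spaces of $\ddb u_t$ form a parallel distribution.
\end{theorem}

We also need one consequence of the three circle theorem. We include its proof, which is the maximum principle argument of \cite{L1}.

\begin{lemma}[Liu]\label{three}
Suppose $M$ has nonnegative holomorphic sectional curvature. If $f\in\OO_d(M)$ and $r(x)\geq R>0$, then $|f(x)|\leq (r(x)/R)^d\max_{\overline{B(p,R)}}|f|$.
\end{lemma}
\begin{proof}
We may assume $f\not\equiv 0$. For $\epsilon>0$, let $\phi(t)=(d+\epsilon)\log t-\epsilon/t$. Then $\phi'>0$ and $\phi''+\phi'/t<0$. The function $\log|f|-\phi(r)$ tends to $-\infty$ at infinity, so it attains its maximum over $\{r\geq R\}$ at some point $y$, and $f(y)\neq 0$.

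Suppose $l=r(y)>R$. Let $\gamma:[0,l]\to M$ be a minimal geodesic from $p$ to $y$, and let $e=\gamma'(l)$. For small $|s|$,
$$r(\exp_y(se))\leq l+s,\qquad r(\exp_y(sJe))\leq l+\frac{s^2}{2l}+o(s^2).$$
The first bound is the triangle inequality. The second is the second variation formula for the curves $t\mapsto\exp_{\gamma(t)}(\frac{st}{l}J\gamma'(t))$, in which the curvature term is a holomorphic sectional curvature. Since $y$ is a local maximum and $\phi$ is increasing,
$$\nabla^2\log|f|(e,e)+\nabla^2\log|f|(Je,Je)\leq\phi''(l)+\phi'(l)/l<0.$$
But the left side vanishes, because $\log|f|$ is pluriharmonic near $y$. Hence $r(y)=R$, and $\log|f(x)|\leq\log|f(y)|+\phi(r(x))-\phi(R)$. Bound $|f(y)|$ by $\max_{\overline{B(p,R)}}|f|$ and let $\epsilon\to 0$.
\end{proof}

\section{\bf{Proof of theorem \ref{main}}}
We first prove the upper bound for $\dim\OO_d(M)$. The key is the following lemma, whose constant does not depend on $f$, $\lambda$ or $x$.

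\begin{lemma}\label{mean}
Suppose $Ric\geq 0$. Let $f$ be holomorphic on $M$, let $\lambda>0$, and set $s=\lambda^{-1/2}$. For every $x\in M$,
$$|f(x)|^2e^{-\lambda r(x)^2}\leq\frac{C(n)}{V(x,s)}\int_{B(x,s)}|f|^2e^{-\lambda r^2}.$$
\end{lemma}
\begin{proof}
Let $\tau$ be the second coordinate on $M\times\mathbb{R}$, which has nonnegative Ricci curvature. For $\epsilon>0$, define
$$h=\log(|f|^2+\epsilon)-\lambda r^2+2n\lambda\tau^2.$$
The first term is plurisubharmonic on $M$ and $\Delta r^2\leq 4n$. Thus $h$ is locally Lipschitz and subharmonic on $M\times\mathbb{R}$, and so is $e^{h/2}$.

The ball of radius $s$ about $(x,0)$ lies in $B(x,s)\times(-s,s)$, where $2n\lambda\tau^2\leq 2n$. It contains $B(x,s/2)\times(-s/2,s/2)$, so its volume is at least $4^{-n}sV(x,s)$. Apply theorem \ref{LS} to $e^{h/2}$ on this ball, and let $\epsilon\to 0$.
\end{proof}

\emph{Proof of theorem \ref{count}:}
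Set $\lambda=d/R^2$ and $v=\inf_{r(y)\leq R}V(y,R/\sqrt d)$. Let $f\in\OO_d(M)$, $w=|f|^2e^{-\lambda r^2}$ and $m=\max_{\overline{B(p,R)}}|f|$. On $\{r\geq R\}$, lemma \ref{three} and the inequality $te^{-t}\leq e^{-1}$ give
$$w\leq m^2\Big(\frac{r^2}{R^2}e^{-r^2/R^2}\Big)^d\leq m^2e^{-d}\leq\max_{\overline{B(p,R)}}w.$$
So $w$ attains its maximum over $M$ at a point $y$ with $r(y)\leq R$. Since $B(y,R/\sqrt d)\subset B(p,2R)$, lemma \ref{mean} at $y$ yields
\begin{equation}\label{e-sup}
\sup_M|f|^2e^{-\lambda r^2}\leq\frac{C(n)}{v}\int_{B(p,2R)}|f|^2e^{-\lambda r^2}\qquad\text{for all } f\in\OO_d(M).
\end{equation}

Let $g_1,\dots,g_N\in\OO_d(M)$ be orthonormal in $L^2(B(p,2R),e^{-\lambda r^2}dV)$. Given $x$, apply (\ref{e-sup}) to $f=\sum_i\overline{g_i(x)}g_i$. Both $f(x)$ and the squared norm of $f$ equal $\sum_i|g_i(x)|^2$, so
\begin{equation}\label{e-kernel}
\sum_{i=1}^N|g_i(x)|^2e^{-\lambda r(x)^2}\leq\frac{C(n)}{v}.
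\end{equation}
Integrating over $B(p,2R)$, we get $N\leq C(n)V(p,2R)/v$. \qed

\medskip

\emph{Proof of corollary \ref{cor}:}
Fix $R$. By (\ref{e-small}), the denominator in (\ref{e-count}) is at least $\frac{\pi^n}{2\,n!}R^{2n}d^{-n}$ for all large $d$. The numerator is at most $4^nV(p,R)$. \qed

\medskip

We turn to the lower bound. The next two lemmas are due to Ni and Tam \cite{NT} and Ni \cite{N}.

\begin{lemma}\label{psh}
Under the assumptions of theorem \ref{main}, $M$ carries a smooth strictly plurisubharmonic function $u\leq C\log(2+r)$.
\end{lemma}
\begin{proof}
Let $f$ be a nonconstant holomorphic function of polynomial growth, and apply theorem \ref{NT} to $u_0=\log(1+|f|^2)$. Since $\ddb u_0=(1+|f|^2)^{-2}\sqrt{-1}\,\partial f\wedge\overline{\partial f}$, the function $u_0$ is not harmonic. Locally uniform limits of harmonic functions are harmonic, so $u_t$ is not harmonic for small $t$. Fix such a $t$. The null distribution of $\ddb u_t$ is parallel and complex, and its rank is less than $n$. If the rank were positive, the de Rham theorem would split the universal cover into two K\"ahler factors. So the rank is zero, and we take $u=u_t$.
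\end{proof}

\begin{lemma}\label{coord}
Suppose $Ric\geq 0$. Let $u\leq C\log(2+r)$ be smooth and plurisubharmonic on $M$, and strictly plurisubharmonic at $p$. Then for some $a\geq 1$ there are $f_1,\dots,f_n\in\OO_a(M)$ which form a coordinate system near $p$.
\end{lemma}
\begin{proof}
Choose holomorphic coordinates $z$ centered at $p$, defined near $\{|z|\leq 2\}$, with $\ddb u>0$ on this set. Let $\chi$ be a smooth cutoff function equal to $1$ on $\{|z|\leq 1\}$ and supported in $\{|z|<2\}$. For $0<\delta\leq 1$, put
$$\varphi=Au+(n+1)\chi\log(|z|^2+\delta).$$
The second term is plurisubharmonic on $\{|z|<1\}$. On the shell $S=\{1\leq|z|\leq 2\}$ it is bounded in $C^2$, uniformly in $\delta$. So we can fix $A>0$, independent of $\delta$, such that $\varphi$ is plurisubharmonic on $M$ and $\ddb\varphi\geq\omega$ on $S$.

The form $\db(\chi z_j)$ is supported in $S$. Theorem \ref{L2} gives $\eta_j$ with $\db\eta_j=\db(\chi z_j)$ and $\int_M|\eta_j|^2e^{-\varphi}\leq C$, where $C$ is independent of $\delta$. On $\{|z|<1\}$ the function $\eta_j$ is holomorphic, and monomials are orthogonal with respect to any radial weight. Hence, integrating against Lebesgue measure,
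$$\Big|\frac{\partial\eta_j}{\partial z_i}(p)\Big|^2\int_{|z|<1}\frac{|z_i|^2}{(|z|^2+\delta)^{n+1}}\leq\int_{|z|<1}\frac{|\eta_j|^2}{(|z|^2+\delta)^{n+1}}\leq C'.$$
The integral on the left tends to infinity as $\delta\to 0$, so $d\eta_j(p)\to 0$. Fix $\delta$ so small that the holomorphic functions $f_j=\chi z_j-\eta_j$ have independent differentials at $p$.

Choose $a\geq 1$ with $\varphi\leq 2a\log(2+r)$. Then $I_j=\int_M|f_j|^2(2+r)^{-2a}$ is finite. The ball $B(x,r(x)+1)$ contains $B(p,1)$ and lies in $B(p,2r(x)+1)$. Theorem \ref{LS} for $|f_j|$ on this ball gives $|f_j(x)|^2\leq C(n)V(p,1)^{-1}(3+2r(x))^{2a}I_j$. Thus $f_j\in\OO_a(M)$.
\end{proof}

\emph{Proof of theorem \ref{main}:}
Take $f_1,\dots,f_n\in\OO_a(M)$ from lemmas \ref{psh} and \ref{coord}. For an integer $k\geq 1$, the $k^n$ monomials
\begin{equation}\label{e-mono}
f_1^{\alpha_1}\cdots f_n^{\alpha_n},\qquad 0\leq\alpha_j<k,
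\end{equation}
lie in $\OO_{nak}(M)$. They are linearly independent because the $f_j$ are coordinates near $p$. By corollary \ref{cor}, for every $R>0$,
$$\frac{1}{(na)^n}\leq\limsup_{d\to\infty}\frac{\dim\OO_d(M)}{d^n}\leq C(n)\frac{V(p,R)}{R^{2n}}.$$
Therefore $M$ has maximal volume growth. \qed

\begin{remark}
In the setting of Ni's conjecture, where the bisectional curvature is positive at some point, theorem \ref{NT} is not needed either. Take $u=\log(1+|\partial f|^2)$, and let $\xi$ be the $(1,0)$ vector field dual to $\partial f$. The Bochner formula and the Cauchy-Schwarz inequality give $u_{v\overline v}\geq R(v,\overline v,\xi,\overline\xi)/(1+|\xi|^2)$. So $u$ is plurisubharmonic, and strictly so on the nonempty open set where the curvature is positive and $\xi\neq 0$. It has logarithmic growth by the gradient estimate of Cheng and Yau \cite{CY}. Hence lemma \ref{coord} applies at any point of that set.
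\end{remark}

\section{\bf{The three circle theorem revisited}}
Lemma \ref{three} served only to confine the weighted functions to a ball. For the monomials (\ref{e-mono}), this can also be done by following a Gram determinant through a range of scales, a device familiar from \cite{Li} and \cite{CM}; compare also \cite{W}. Since lemmas \ref{mean} and \ref{coord} require only $Ric\geq 0$, we obtain theorem \ref{ricci}.

\medskip

\emph{Proof of theorem \ref{ricci}:}
The hypotheses and the conclusion do not depend on the base point, so we may assume $u$ is strictly plurisubharmonic at $p$. Take $f_1,\dots,f_n\in\OO_a(M)$ from lemma \ref{coord}. After subtracting constants and rescaling, they map a neighborhood $U\subset B(p,1)$ of $p$ biholomorphically onto the unit polydisc. Let $N=k^n$. For $0<t\leq\frac12$, let $G(t)$ be the Gram matrix of the monomials (\ref{e-mono}) in $L^2(M,e^{-ktr^2}dV)$. Below, $c$, $C$ and $b$ are positive constants independent of $k$ and $t$.

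Integrating only over $U$, and using the orthogonality of monomials on the polydisc, we find $G(t)\geq ce^{-k}k^{-n}I$. Since $V(p,s)\leq C(n)s^{2n}$, we also have
$$\operatorname{tr}G(t)\leq k^n\Big(\sup_M C(1+r)^{2na}e^{-tr^2/2}\Big)^k\int_Me^{-tr^2/2}\leq k^n(Ct^{-na})^k\,Ct^{-n}.$$
So for some $b$, all eigenvalues of $G(t)$ lie between $t^{bk}$ and $t^{-bk}$.

Fix $0<\sigma\leq\frac12$. Then $\log\det G(\sigma^2)-\log\det G(\sigma)\leq 3bkN\log(1/\sigma)$. The mean value theorem in the variable $\log t$ gives $t\in(\sigma^2,\sigma)$, depending on $k$, with
$$-t\,(\log\det G)'(t)\leq 3bkN.$$
For this $t$, let $g_1,\dots,g_N$ be an orthonormal basis for the span of the monomials, and put $K=\sum_i|g_i|^2e^{-ktr^2}$. Then
$$\int_MK=N,\qquad \int_Mr^2K=-\frac1k(\log\det G)'(t)\leq\frac{3bN}{t}.$$
Hence $\int_{B(p,R)}K\geq N/2$, where $R=\sqrt{6b/t}$.

On the other hand, lemma \ref{mean} with $\lambda=kt$ gives $K(x)\leq C(n)/V(x,(kt)^{-1/2})$, in the same way that (\ref{e-sup}) gave (\ref{e-kernel}). We have $R\leq\sqrt{6b}/\sigma$ and $(kt)^{-1/2}\leq k^{-1/2}/\sigma$. So if $k$ is large enough in terms of $\sigma$, (\ref{e-small}) shows that $K\leq C(n)(kt)^n$ on $B(p,R)$. As $N=k^n$, we conclude that
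$$\frac12\leq C(n)t^nV(p,R)=C(n)(6b)^n\frac{V(p,R)}{R^{2n}}.$$
Here $R\geq\sqrt{6b/\sigma}$ can be made arbitrarily large, while $b$ does not depend on $\sigma$. The theorem now follows from the monotonicity of $V(p,R)/R^{2n}$. \qed

\end{document}
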